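\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ext}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\sL}{{\sf L}}
\newcommand{\bp}{{\bf p}}

\begin{document}

\title{Conformally Compact Einstein--Yang--Mills Wormholes without Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Witten--Yau connectedness theorem fails for gravity coupled to a Yang--Mills field, even when that field is trivial at infinity. For gauge group $SO(5)$, any $\beta>0$ and all sufficiently small values of the coupling, we construct a smooth, real, Riemannian solution of the four dimensional Einstein--Yang--Mills equations whose conformal infinity is two copies of $S^1_\beta\times S^2$, each carrying the trivial connection. These are on-shell wormholes for a product of two thermal partition functions with no sources. The proof combines an analysis of a near-extremal magnetic throat with a topological shooting argument.
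\end{abstract}

\maketitle

\section{Introduction}

The AdS/CFT correspondence computes the partition function of a conformal field theory on a closed manifold from the bulk geometries having that manifold as conformal infinity~\cite{Witten}. A connected bulk with disconnected infinity is called a {\it wormhole}. Wormholes are a long-standing difficulty for the correspondence, because partition functions on disjoint manifolds should factorize. A basic theorem of Witten and Yau~\cite{WY} says that the vacuum Einstein equations have no wormhole solutions with boundary of positive scalar curvature. Matter fields are known to evade this theorem when they are driven by sources at infinity. Here we prove that no sources are needed.

\medskip

Let $M$ be a compact $4$-manifold with boundary. A Riemannian metric $g_+$ on its interior is {\it conformally compact} if, for a smooth boundary defining function $\rho$, the tensor $\rho^2g_+$ extends to a smooth metric on $M$. The conformal class induced on $\partial M$ is its {\it conformal infinity}. Let $A$ be a connection with compact structure group and curvature $F$, smooth up to $\partial M$. The Einstein--Yang--Mills equations with coupling $\kappa>0$ are
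\begin{equation}\label{EYM}
\nabla^aF_{ab}=0\, ,\qquad Ric+3g_+=2\kappa\, T\, ,
\end{equation}
where
$$
T_{ab}:=\langle F_{ac},F_b{}^c\rangle-\tfrac14 (g_+)_{ab}\langle F_{cd},F^{cd}\rangle\, .
$$
They come from the Lagrangian $-{\rm Scal}-6+\kappa\langle F_{ab},F^{ab}\rangle$. The constant $\kappa$ is proportional to Newton's constant divided by the squares of the gauge coupling and of the AdS radius. Under the standard Dirichlet boundary condition, the {\it source} is the pullback of $A$ to $\partial M$. We call a solution {\it source-free} if this pullback is flat and has trivial holonomy, so that it is gauge equivalent to zero.

Witten and Yau proved that if $g_+$ is Einstein and one component of its conformal infinity has positive Yamabe type, then $\partial M$ is connected and $\pi_1(\partial M)\to\pi_1(M)$ is onto. Cai and Galloway extended this to zero Yamabe type~\cite{CG}. These arguments allow matter obeying $Ric\geq-3g_+$, but that inequality fails for~\eqref{EYM} wherever the trace-free tensor $T$ is non-zero.

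Maldacena and Maoz~\cite{MM}, building on~\cite{HO}, exhibited Einstein--Yang--Mills wormholes with two round boundaries; see also~\cite{BKP}. Their boundary connections are merons or instantons, and so are far from flat. Marolf and Santos~\cite{MS} found many further examples supported by scalar or Maxwell sources; a recent study is~\cite{BGGP}. They argued, in the homogeneous and isotropic setting, that a positively curved boundary should require the sources to exceed a threshold, and suggested that similar behavior holds more generally. Axion wormholes~\cite{GS,MMM} likewise need non-trivial data at infinity, either a flux or an imaginary displacement of a scalar field.

The case of the thermal boundary $S^1_\beta\times S^2$, the product of a circle of length $\beta$ and the unit sphere, is of particular interest. Two copies of it govern correlations in the black hole spectrum. The double cone of Saad, Shenker and Stanford~\cite{SSS} has two such boundaries, but it is complex and requires imaginary $\beta$. For real $\beta$ and no sources, Cotler and Jensen cite the Witten--Yau theorem as the reason to work instead with constrained wormholes, which do not solve the field equations~\cite{CJ1,CJ2}.

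\smallskip

The question we settle is whether the Witten--Yau theorem survives the addition of ordinary real matter when all sources vanish. Our main theorem answers this negatively, and does so for thermal boundaries.

\begin{theorem}\label{main}
There are constants $\kappa_0,c_0>0$ with the following property. For every $\kappa\in(0,\kappa_0)$ and every $\beta\geq c_0\sqrt\kappa$, the manifold
$$
M=[-1,1]\times S^1\times S^2
$$
carries a conformally compact metric $g_+$ and a smooth connection $A$ on the trivial $SO(5)$-bundle such that:
\begin{enumerate}
\item[(i)] the pair $(g_+,A)$ solves the Einstein--Yang--Mills Equations~\eqref{EYM};
\item[(ii)] each component of the conformal infinity is conformal to $S^1_\beta\times S^2$;
\item[(iii)] the pullback of $A$ to each boundary component is flat with trivial holonomy.
\end{enumerate}
\end{theorem}

\noindent
To our knowledge these are the first real, source-free wormholes with boundary of positive Yamabe type. The same statement holds for every compact simple gauge group not of type $A_1$, $A_2$ or $G_2$. Our method needs small coupling and four dimensions. We make no claim about the stability of the solutions, their dominance in the path integral, or their embedding in string theory.

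The construction runs as follows. In Section~\ref{reduced} we reduce Equations~\eqref{EYM} to ordinary differential equations. The reduced system contains the extremal magnetic Reissner--Nordstr\"om solution, together with two charged modes $v$ and $w$ of the gauge field. Both are tachyonic in the magnetic background, but only $v$ carries momentum around the circle.

In Section~\ref{throat} we show that a small amount of $v$ opens the ${\mathbb H}^2\times S^2$ throat at both ends. The rate of opening is an integral over the throat, whose sign becomes visible after adding a total derivative; see Lemma~\ref{sign}. Opening a near-extremal throat by an averaged violation of the null energy condition is an idea of Maldacena, Milekhin and Popov~\cite{MMP}, who used Casimir energy. A two dimensional Euclidean version, driven by sources, appears in~\cite{GG}. In our case the field is classical and is trapped in the interior.

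Section~\ref{exterior} contains estimates outside the throat that are uniform in $\kappa$. In Section~\ref{screening} we use $w$ to cancel the magnetic flux before it reaches infinity, and then prove Theorem~\ref{main}. Such non-abelian screening is familiar from~\cite{BM,Bizon,LNW}, and shooting arguments based on counting zeros were developed for it in~\cite{SW,BFM}. Section~\ref{further} treats other gauge groups and gives examples with connected boundary for which $\pi_1(\partial M)\to\pi_1(M)$ is not onto.

\subsection{Conventions}

On $\mathfrak{so}(5)$ we use the inner product $\langle X,Y\rangle=-\frac12\operatorname{Tr}XY$. The matrices $J_{ij}=E_{ij}-E_{ji}$, $i<j$, are then orthonormal. The curvature of $\ext+A$ is $F=\ext A+A\wedge A$. A prime denotes $\ext/\ext r$, subscripts $x,s,t,\xi$ denote derivatives in those variables, and a bar denotes complex conjugation. We set $\omega:=\sqrt3/2$.

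The {\it phase} of a continuous, nowhere zero pair of real functions $(X,Y)$ is a continuous argument of $X-iY$. Suppose the pair is replaced by $(d_1X,d_2Y+d_3X)$, with continuous coefficients and $d_1,d_2>0$. This preserves each half of the axis $X=0$ and each side of it. Hence the new phase can be chosen within $\pi$ of the old one.

The letter $c$ and the symbol $O(\cdot)$ refer to absolute constants. The letter $K$ and the symbol $O_K(\cdot)$ refer to constants that depend only on the number $\nu_1$ introduced in Section~\ref{throat}. Both may change from line to line.

\section{Reduced Field Equations}\label{reduced}

We work with the rescaled metric $g=g_+/\kappa$, for which the Einstein equation becomes
\begin{equation}\label{scaled}
Ric+3\kappa g=2T\, .
\end{equation}
This also makes sense for $\kappa=0$. We take
$$
g=\ext r^2+a(r)^2\ext\tau^2+b(r)^2g_{S^2}\, ,\qquad
\ext x:=\frac{\ext r}a\, ,\qquad U:=\frac{a^2}{b^2}\, .
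$$
Let $e^1=\ext\theta$ and $e^2=\sin\theta\,\ext\varphi$ be the usual coframe of $S^2$. For $\Psi\in{\mathbb C}$ put
$$
\sL_0(\Psi):=(\re\Psi)J_{45}-(\im\Psi)J_{35}\, ,\qquad
\sL_j(\Psi):=(\re\Psi)J_{j3}+(\im\Psi)J_{j4}\quad (j=1,2)\, .
$$
Given complex valued functions $H(r)$ and $\Phi(r)$, we consider the real connection
\begin{equation}\label{ansatz}
A=\sL_0(H)\,\ext\tau+\sL_1(\Phi)\,e^1+\sL_2(\Phi)\,e^2-\cos\theta\,J_{12}\,\ext\varphi\, .
\end{equation}
The last term is the Levi-Civita connection of $S^2$, and the others are tensorial. So $A$ is a smooth connection on the pullback of the trivial bundle $TS^2\oplus{\mathbb R}^3$. We abbreviate
$$
\Pi:=\Phi_x\, ,\qquad Q:=H_x/U\, ,\qquad D:=\im(\bar H\Phi)\, ,
$$
$$
\cB:=(1-|\Phi|^2)^2-|Q|^2\, ,\qquad \cK:=|\Pi|^2-D^2\, .
$$

\begin{lemma}
The Yang--Mills equation for the connection~\eqref{ansatz} is equivalent to
\begin{equation}\label{YM}
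\Pi_x=U(|\Phi|^2-1)\Phi+iDH\, ,\qquad Q_x=-2iD\Phi\, ,
\end{equation}
together with
\begin{equation}\label{Gauss}
\im(\bar HQ+2\bar\Phi\Pi)=0\, .
\end{equation}
Equation~\eqref{scaled} is equivalent to
\begin{align}
\frac{2a'b'}{ab}+\frac{b'^2-1}{b^2}&=3\kappa-\frac{\cB}{b^4}+\frac{2\cK}{a^2b^2}\, ,\label{Err}\\
\frac{2b''}{b}+\frac{b'^2-1}{b^2}&=3\kappa-\frac{\cB}{b^4}-\frac{2\cK}{a^2b^2}\, ,\label{Ett}\\
\frac{a''}a+\frac{b''}b+\frac{a'b'}{ab}&=3\kappa+\frac{\cB}{b^4}\, .\label{Eth}
\end{align}
A solution of~\eqref{YM}, \eqref{Ett} and~\eqref{Eth} that obeys~\eqref{Gauss} and~\eqref{Err} at one point obeys them everywhere.
\end{lemma}

\begin{proof}
For $j=1,2$ we have the brackets
\begin{gather*}
[\sL_0(H),\sL_j(\Phi)]=-DJ_{j5}\, ,\quad
[\sL_0(H),J_{j5}]=\sL_j(iH)\, ,\quad
[\sL_j(\Phi),J_{j5}]=\sL_0(i\Phi)\, ,\\
[\sL_1(\Phi),\sL_2(\Phi)]=-|\Phi|^2J_{12}\, ,\quad
[\sL_1(\Phi),J_{12}]=\sL_2(\Phi)\, ,\quad
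[\sL_2(\Phi),J_{12}]=-\sL_1(\Phi)\, ,
\end{gather*}
and for $j=0,1,2$ we have $[\sL_j(\Phi),\sL_j(\Psi)]=-\im(\bar\Phi\Psi)J_{34}$. Thus
\begin{multline}\label{F}
F=\sL_0(H_x)\,\ext x\wedge\ext\tau
+\sum_{j=1,2}\big(\sL_j(\Pi)\,\ext x-DJ_{j5}\,\ext\tau\big)\wedge e^j\\
+(1-|\Phi|^2)J_{12}\,e^1\wedge e^2\, .
\end{multline}
By conformal invariance, the Yang--Mills equation may be computed in the metric $\ext x^2+\ext\tau^2+U^{-1}g_{S^2}$. Its $e^j$, $\tau$ and $x$ components are, up to non-zero factors,
$$
\sL_j\big(\Pi_x-iDH+U(1-|\Phi|^2)\Phi\big)\, ,\quad
\sL_0(Q_x+2iD\Phi)\, ,\quad
\im(\bar HQ+2\bar\Phi\Pi)J_{34}\, .
$$
The six components of $F$ are mutually orthogonal in $\mathfrak{so}(5)$, so $T$ is diagonal. In a $g$-orthonormal frame,
$$
2T=\operatorname{diag}\Big(-\frac{\cB}{b^4}+\frac{2\cK}{a^2b^2},\,-\frac{\cB}{b^4}-\frac{2\cK}{a^2b^2},\,\frac{\cB}{b^4},\,\frac{\cB}{b^4}\Big)\, .
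$$
Equation~\eqref{scaled} says that the Einstein tensor equals $3\kappa g+2T$, which is \eqref{Err}--\eqref{Eth}.

The left hand side of~\eqref{Gauss} is constant by~\eqref{YM}. Once the Yang--Mills equation holds, $T$ is divergence-free. Given~\eqref{Ett} and~\eqref{Eth}, the contracted Bianchi identity then shows that $ab^2$ times the difference of the two sides of~\eqref{Err} is constant.
\end{proof}

We will mostly use the Einstein equations through the quantities
$$
P:=\frac{b'}a\, ,\qquad m:=\frac b2\,(1+\kappa b^2-b'^2)\, .
$$
By~\eqref{Err} and~\eqref{Ett} they satisfy
\begin{equation}\label{Pm}
P'=-\frac{2\cK}{a^3b}\, ,\qquad m'=b'\Big(\frac{\cB}{2b^2}+\frac{\cK}{a^2}\Big)\, .
\end{equation}

At $r=0$ we impose the data
\begin{equation}\label{data}
a=1\, ,\quad b=b_0\, ,\quad H=\nu\, ,\quad \Phi=\eta+i\delta\, ,\quad a'=b'=\Pi=Q=0\, .
\end{equation}
Here $0<\nu\leq6$, while $\delta>0$ and $\eta\geq0$ are small. The number $b_0$ is the positive root of
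$$
3\kappa b_0^4+(1-2\nu^2\delta^2)b_0^2=(1-\eta^2-\delta^2)^2\, .
$$
Then~\eqref{Gauss} and~\eqref{Err} hold. By uniqueness $a,b,H,\Phi$ are even in $r$, so it is enough to study $r\geq0$.

Since $(\re\bar HQ)_x=U|Q|^2+2D^2\geq0$, the modulus $h:=|H|$ is non-decreasing, and in particular positive. We may therefore define real functions $\gamma,w,v,q,p$ by
$$
H=he^{i\gamma}\, ,\qquad \Phi=(w+iv)e^{i\gamma}\, ,\qquad \Pi=(q+ip)e^{i\gamma}\, .
$$
Then $D=hv$. Equation~\eqref{Gauss} becomes
\begin{equation}\label{gamma}
\gamma_x=-\frac{2U}{h^2}(wp-vq)\, ,
\end{equation}
and the equations for $\Phi$ and $\Pi$ become
\begin{align}
v_x&=p-\gamma_xw\, ,& p_x&=-\gamma_xq+\big(h^2+U(|\Phi|^2-1)\big)v\, ,\label{vp}\\
w_x&=q+\gamma_xv\, ,& q_x&=\gamma_xp+U(|\Phi|^2-1)w\, .\label{wq}
\end{align}

\begin{lemma}\label{linear}
The pair $(v,p)$ never vanishes. If $\eta=0$ then $w\equiv0$. If $\eta>0$ then $(w,q)$ never vanishes and all zeros of $w$ are simple. Moreover,
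\begin{align}
(vp)_x&\geq p^2+\Big(h^2-U-\frac{2Uq^2}{h^2}\Big)v^2\, ,\label{convex}\\
\tfrac12(|\Phi|^2)_{xx}=(wq+vp)_x&=|\Pi|^2+D^2+U(|\Phi|^2-1)|\Phi|^2\, .\label{virial}
\end{align}
\end{lemma}

\begin{proof}
The right hand side of~\eqref{gamma} is linear in $(v,p)$ and also linear in $(w,q)$. So, along a given solution, each of~\eqref{vp} and~\eqref{wq} is a homogeneous linear system. The initial values are $(\delta,0)$ and $(\eta,0)$. At a zero of $w$ we have $w_x=(1+2Uv^2/h^2)q$. This proves the first assertions. Next,
$$
(vp)_x=p^2+\frac{2U}{h^2}(w^2p^2-v^2q^2)+\big(h^2+U(|\Phi|^2-1)\big)v^2\, ,
$$
which gives~\eqref{convex}. Equation~\eqref{virial} follows from~\eqref{YM}.
\end{proof}

We write $\vartheta$ for the phase of $(v,p)$, normalized by $\vartheta(0)=0$. By Equation~\eqref{F}, the boundary connection is flat exactly when $v=0$ and $|\Phi|=1$ at infinity. Its holonomy is then governed by the limit of $h$. We will meet these three conditions by adjusting $\nu$, $\delta$ and $\eta$.

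\begin{remark}
In a wormhole $P$ passes from negative to positive values, so by~\eqref{Pm} the function $D$ cannot vanish identically. Under $\tau\mapsto i\tau$ the first term of~\eqref{ansatz} becomes imaginary. Our solutions therefore do not continue to real static Lorentzian wormholes, and there is no conflict with topological censorship.
\end{remark}

\section{The Throat}\label{throat}

In this section $\kappa=\eta=0$. Then $H=h$, $\Phi=iv$ and $p=av'$, and $Q$ is real. For $\delta=0$ the solution is
$$
a=\cosh r\, ,\qquad b=1\, ,\qquad h=\nu\, ,\qquad v=0\, ,
$$
which is ${\mathbb H}^2\times S^2$ with magnetic flux. On this background the equation for $v$ linearizes to
$$
(\cosh r\;u')'=\Big(\frac{\nu^2}{\cosh r}-\cosh r\Big)u\, ,\qquad u(0)=1\, ,\quad u'(0)=0\, .
$$
The leading response of $P$ and $Q$ to this mode is measured by
$$
C(\nu):=2\int_0^\infty\Big(\frac{\nu^2u^2}{\cosh^2r}-u'^2\Big)\frac{\ext r}{\cosh r}\, ,\qquad
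\Gamma(\nu):=2\nu\int_0^\infty\frac{u^2\,\ext r}{\cosh r}\, .
$$
The throat opens if $C(\nu)>0$.

\begin{lemma}\label{sign}
For $\nu\in[0,6]$ we have $|u|+|u'|\leq ce^{-r/2}$, and the phase of $(u,\cosh r\;u')$ is $\omega r+O(1)$. The functions $C$ and $\Gamma$ are continuous, and
$$
C(0)<0<C(6)\, .
$$
\end{lemma}

\begin{proof}
The function $\tilde u=\sqrt{\cosh r}\,u$ solves
$$
\tilde u''+\omega^2\tilde u=(\nu^2+\tfrac14)\,\tilde u/\cosh^2r\, .
$$
So the logarithmic derivative of $\omega\tilde u-i\tilde u'$ is $i\omega+O(e^{-2r})$. This gives the bound and the phase, and hence continuity of $C$ and $\Gamma$. Since $u$ is not constant, $C(0)<0$.

Now use the variable $x\in[0,\pi/2)$, for which $\cos x=1/\cosh r$. Then $u_{xx}=Vu$, where $V=\nu^2-\sec^2x$. Put $I_j:=\int_0^{\pi/2}u^2\cos^jx\,\ext x$. Near $\pi/2$ we have $u^2=O(\cos x)$ and $u_x^2=O(\sec x)$, while $u_x(0)=0$. The integrations by parts below therefore produce no boundary terms. First,
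$$
\int_0^{\pi/2}u_x^2\cos^2x\,\ext x=\int_0^{\pi/2}\big(\tfrac12(\cos^2x)_{xx}-V\cos^2x\big)u^2\,\ext x=2I_0-(\nu^2+2)I_2\, ,
$$
so that
$$
C=2\int_0^{\pi/2}(\nu^2u^2-u_x^2)\cos^2x\,\ext x=4\big((\nu^2+1)I_2-I_0\big)\, .
$$
Second, multiply the identity $(u^2)_{xxx}=4V(u^2)_x+2V_xu^2$ by $\chi=\sin x\cos^3x$ and integrate. Because
$$
4V\chi_x+2V_x\chi-\chi_{xxx}=16(\nu^2+4)\cos^4x-12(\nu^2+6)\cos^2x+14\, ,
$$
we obtain $7I_0=6(\nu^2+6)I_2-8(\nu^2+4)I_4$. Eliminating $I_0$ gives
$$
\tfrac74\,C=(\nu^2-29)I_2+8(\nu^2+4)I_4\, ,
$$
which is positive at $\nu=6$.
\end{proof}

Let $\nu_0\in(0,6)$ be the largest zero of $C$ in $[0,6]$. On $[\nu_0,6]$ the function $\nu C+\Gamma$ lies between two positive absolute constants. Given a small number $\mu>0$, we trade $\delta$ for a parameter $\alpha\in[\frac12,3]$ by setting
\begin{equation}\label{alpha}
\delta^2\big(\nu C(\nu)+\Gamma(\nu)\big)=\alpha\mu\, .
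\end{equation}
Thus $\delta^2/\mu$ also lies between two positive absolute constants. We now follow the solution out of the throat, as far as the radius
$$
s_1:=100/\mu\, .
$$

\begin{proposition}\label{core}
There is an absolute constant $c_1$ such that, for each $\nu_1\in(\nu_0,6)$, the following holds for some $K_1$ and all sufficiently small $\mu$. Let $\nu\in[\nu_1,6]$ and $\alpha\in[\frac12,3]$. Then the solution with $\kappa=\eta=0$ exists until $b$ first reaches $s_1$. At that point $b'>0$, and
\begin{equation}\label{exitdata}
\begin{gathered}
|hP-\alpha\mu|<\frac\mu{10}\, ,\qquad |m|<\frac{s_1}{10}\, ,\qquad |\Phi|<1\, ,\\
|Q|<K_1\mu\, ,\qquad |vp|P<K_1\mu^2\, ,\qquad
\big|\vartheta+\omega\log\big(\mu^2C(\nu)\big)\big|<c_1\, .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We take $R$ large depending on $\nu_1$, and then $\mu$ small depending on $R$. In particular we assume $\delta\leq e^{-R}$. The constants $K$ do not depend on $R$ or $\mu$. Put $z:=b-1$.

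\smallskip
{\it Step 1: the interval $[0,R]$.}
As $\delta\to0$, continuous dependence gives $(a,b,h)\to(\cosh r,1,\nu)$ and $v/\delta\to u$ in $C^1[0,R]$, uniformly in $\nu$. We have
$$
P'=-\frac{2}{ab}\Big(v'^2-\frac{h^2v^2}{a^2}\Big)\, ,\qquad Q'=\frac{2hv^2}{a}\, .
$$
So by Lemma~\ref{sign}, for $\mu$ small and $0\leq r\leq R$,
\begin{equation}\label{PQR}
P=\delta^2\big(C+O(e^{-2r})\big)\, ,\qquad Q=\delta^2\big(\Gamma+O(e^{-2r})\big)\, .
\end{equation}
At $r=R$ we also have $h=\nu+O(e^{-R})$, $|v|+|v'|\leq c\delta e^{-R/2}$ and $\vartheta=\omega R+O(1)$. Since $b_0-1=O(\delta^2)$ and $b'=aP$, both $z_R:=z(R)$ and $b'(R)$ have the form
\begin{equation}\label{zR}
\tfrac12\,\delta^2Ce^R\big(1+O_K(e^{-R})\big)\, .
\end{equation}
In particular they are positive and at most $Ke^{-R}$.

\smallskip
{\it Step 2: adapted variables.}
While $b'>0$ we use $\xi:=\log z$ as independent variable, and define
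\begin{gather*}
\zeta:=\frac{b^2}z\, ,\qquad f:=-\frac{\zeta_\xi}\zeta=\frac{1-z}{1+z}\, ,\qquad Z:=\frac{bb'}z\, ,\qquad k:=\frac{hb}a=\frac{\zeta hP}Z\, ,\\
X:=\zeta^{-1/2}v\, ,\qquad Y:=\zeta^{1/2}Pp\, ,\qquad S:=\frac{Y^2}{Z^2}-k^2X^2\, ,\\
E:=\frac{z^2}b(Z^2-1)=2-\frac1b-2m\, .
\end{gather*}
The extremal Reissner--Nordstr\"om solution has $Z=1$ and $P$ constant. One checks that
$$
\ext x=\frac{\zeta P}{Z^2}\,\ext\xi\, ,\qquad U\,\ext x=\frac{\ext\xi}{\zeta P}\, ,\qquad \frac{\cK}{a^2}=\frac Sz\, .
$$
Equations~\eqref{YM} and~\eqref{Pm} therefore read
\begin{gather}
X_\xi=\frac f2X+\frac Y{Z^2}\, ,\qquad
Y_\xi=-\frac f2Y-(1-v^2-k^2)X+\frac{P_\xi}PY\, ,\label{XY}\\
\frac{P_\xi}P=-\frac{2bS}{z^2Z^2}\, ,\qquad
Q_\xi=\frac{2hP\zeta^2X^2}{Z^2}\, ,\qquad
h_\xi=\frac Q{\zeta P}\, ,\label{PQh}\\
E_\xi=(2-v^2)X^2+\frac{Q^2}\zeta-2S\, .\label{Exi}
\end{gather}
By Step 1, at $r=R$ we have
\begin{equation}\label{start}
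|Z-1|\leq Ke^{-R}\, ,\qquad |E|\leq Ke^{-R}z_R^2\, ,\qquad X^2+Y^2\leq K\delta^4\, .
\end{equation}

\smallskip
{\it Step 3: a continuity argument.}
Let $z_1:=s_1-1\leq K\delta^{-2}$. Consider an initial subinterval of $[\log z_R,\log z_1]$ on which
\begin{equation}\label{boot1}
\tfrac12\leq Z\leq2\, ,\quad \tfrac12\leq\frac P{\delta^2C}\leq2\, ,\quad hP\leq2\alpha\mu\, ,\quad X^2+Y^2\leq K_0\delta^4\, .
\end{equation}
The constant $K_0$ will be chosen below and depends only on $\nu_1$. We show that all four bounds improve. Integrals are taken over this subinterval.

As $\zeta\leq2(z+z^{-1})$, we have $k\leq24\mu(z+z^{-1})$. Also $\mu z_1\leq100$, and $\mu/z_R\leq1$ for $R$ large. Hence
\begin{equation}\label{kbound}
\sup k+\int k^2\,\ext\xi\leq c\, .
\end{equation}
It follows that $|S|\leq K\delta^4$. Using $\delta^2/z_R\leq Ke^{-R}$, $v^2=\zeta X^2$ and~\eqref{PQh}, we get
\begin{gather}
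\sup v^2+\int v^2\,\ext\xi\leq K\delta^2\, ,\qquad \int\Big|\frac{P_\xi}P\Big|\,\ext\xi\leq Ke^{-2R}\, ,\label{small}\\
|Q-Q(R)|\leq K\delta^2\big(e^{-2R}+\delta^4z^2\big)\, .\label{Qbound}
\end{gather}
In particular $|Q|\leq K\delta^2$, so~\eqref{Exi} gives $|E_\xi|\leq K\delta^4$. Therefore
$$
|E|\leq Ke^{-R}z_R^2\big(1+\log(z/z_R)\big)\, .
$$
Since $Z^2-1=(z^{-2}+z^{-1})E$, this yields
\begin{equation}\label{Zbound}
\sup|Z^2-1|+\int|Z^2-1|\,\ext\xi\leq Ke^{-R}\, .
\end{equation}
By~\eqref{PQR}, \eqref{small} and~\eqref{Qbound}, we have $Q/P=\Gamma/C+O_K(e^{-R}+\delta^4z^2)$. Integrating $\ext h=Q\,\ext z/(Pb^2)$ then gives
\begin{equation}\label{hP}
hP=\delta^2\Big(\nu C+\Gamma\big(1-b^{-1}\big)+O_K(e^{-R})\Big)\, .
\end{equation}
For $R$ large, the first three bounds in~\eqref{boot1} are thus strictly improved.

For the fourth, put $\Omega:=(1-f^2/4)^{1/2}\in[\omega,1]$ and
$$
W:=\Omega X-i\big(Y+\tfrac12fX\big)\, .
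$$
Then $|W|^2$ and $X^2+Y^2$ agree up to absolute factors, and~\eqref{XY} gives
\begin{equation}\label{rotate}
\Big|\frac{W_\xi}W-i\Omega\Big|\leq c\Big(|f_\xi|+|Z^2-1|+v^2+k^2+\Big|\frac{P_\xi}P\Big|\Big)\, .
\end{equation}
We have $\int|f_\xi|\,\ext\xi\leq2$. So by~\eqref{kbound}, \eqref{small} and~\eqref{Zbound}, once $R$ is large in terms of $K_0$, the integral of the right hand side is at most an absolute constant. Hence $X^2+Y^2$ grows by at most an absolute factor. Choosing $K_0$ to be twice that factor times the constant in~\eqref{start} improves the fourth bound. The solution therefore extends, with these estimates, up to $z=z_1$.

\smallskip
{\it Step 4: the values at $z=z_1$.}
The estimate for $hP$ follows from~\eqref{alpha} and~\eqref{hP}. The estimate for $m$ follows from~\eqref{Zbound}, because $2m/b=1-z^2Z^2/b^2$. Those for $\Phi$ and $Q$ were obtained above, and $vpP=XY$.

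It remains to compute the phase. Since $0\leq\Omega-\omega\leq cz/b^2$, we have $\int(\Omega-\omega)\,\ext\xi\leq c$. By~\eqref{rotate}, the argument of $W$ increases by $\omega\log(z_1/z_R)+O(1)$, and hence so does $\vartheta$. Using~\eqref{zR},
$$
\vartheta=\omega R+\omega\log\frac{z_1}{z_R}+O(1)=-\omega\log(\mu\delta^2C)+O(1)=-\omega\log(\mu^2C)+O(1)\, .
$$
All three error terms are bounded by absolute constants.
\end{proof}

It is essential that $c_1$ does not depend on $\nu_1$. Since $C(\nu_0)=0$, we can now fix $\nu_1\in(\nu_0,6)$ such that
\begin{equation}\label{gap}
\omega\log\frac{C(6)}{C(\nu_1)}>2c_1+6\pi\, .
\end{equation}
This also fixes $K_1$.

\section{The Exterior}\label{exterior}

We next switch on $\eta$ and $\kappa$. For each small $\mu$, continuous dependence on the data gives $\eta_1>0$ and $\kappa_1\in(0,10^{-5}\mu^2]$ such that the conclusions of Proposition~\ref{core} persist for all $\kappa\in[0,\kappa_1]$ and all
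$$
\bp=(\nu,\alpha,\eta)\in\cP:=[\nu_1,6]\times[\tfrac12,3]\times[0,\eta_1]\, .
$$
We may also assume $|q|P<\mu/10$ at the first point where $b=s_1$. Since $b'>0$ there, the solution at that point depends continuously on $(\bp,\kappa)$.

From that point on we use $s:=b$ as coordinate, and set
$$
\sigma:=\frac1P\, ,\qquad N:=b'^2=1+\kappa s^2-\frac{2m}s\, .
$$
Then
\begin{equation}\label{schw}
g=\frac{\ext s^2}N+\sigma^2N\ext\tau^2+s^2g_{S^2}\, ,\qquad \ext x=\frac{\ext s}{\sigma N}\, ,\qquad U=\frac{\sigma^2N}{s^2}\, ,
\end{equation}
and~\eqref{Pm} becomes
\begin{equation}\label{msigma}
\ext m=\frac{\cB}{2s^2}\,\ext s+\frac\cK\sigma\,\ext x\, ,\qquad \ext\log\sigma=\frac{2\cK}{\sigma Ns}\,\ext x\, .
\end{equation}
While $N>0$ these two equations are equivalent to~\eqref{Err} and~\eqref{Ett}, and~\eqref{Eth} follows from the Bianchi identity. Together with~\eqref{YM} they give a closed first order system for $(\Phi,\Pi,H,Q,m,\sigma)$.

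A constant rescaling of $\tau$ multiplies $a,\sigma,H,\Pi$ by a common factor, divides $x$ by it, and leaves $b,\Phi,Q,m$ alone. We use this to arrange $\sigma(s_1)=1$, and we measure $x$ from $s_1$. The rescaling moves $\vartheta$ by less than $\pi$. The other bounds in~\eqref{exitdata} now hold with $P=1$.

We follow the solution for as long as
\begin{equation}\label{box}
|\Phi|\leq1\, ,\qquad vp\leq K_1\mu^2\, .
\end{equation}
Both inequalities are strict at $s_1$.

\begin{lemma}\label{apriori}
Let $\mu$ be sufficiently small, $\kappa\in[0,\kappa_1]$ and $\bp\in\cP$. Then the solution exists for as long as~\eqref{box} holds, and on that interval
\begin{gather}
\tfrac12\leq\sigma\leq2\, ,\qquad \tfrac14\mu\leq h\leq4\mu\, ,\qquad |m|\leq\tfrac14s\, ,\qquad |q|\leq\mu\, ,\label{boot2}\\
(vp)_x\geq p^2+\tfrac1{32}\mu^2v^2\, ,\qquad |h/\sigma-\alpha\mu|\leq\tfrac15\mu\, ,\label{mono}\\
|Q|\leq K\mu(1+\sqrt x)\, ,\qquad |m-m(s_1)|\leq K\mu\big(1+\log(s/s_1)\big)\, .\label{growth}
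\end{gather}
\end{lemma}

\begin{proof}
We assume~\eqref{boot2} on an initial interval and improve it. We have $\frac12\leq N-\kappa s^2\leq\frac32$. Therefore $x\leq4s$, and
$$
U\leq\frac6{s_1^2}+4\kappa\leq\frac{\mu^2}{1500}\, ,\qquad \int U\,\ext x=\int\frac{\sigma\,\ext s}{s^2}\leq\frac\mu{50}\, .
$$
The coefficient of $v^2$ in~\eqref{convex} is thus at least $\mu^2/16-33U\geq\mu^2/32$. This is the first part of~\eqref{mono}. Integrating it and using~\eqref{exitdata} and~\eqref{box} gives
\begin{equation}\label{energy}
\int(p^2+\mu^2v^2)\,\ext x\leq64K_1\mu^2\, .
\end{equation}
Since $2U/h^2\leq1$, Equation~\eqref{gamma} implies
\begin{equation}\label{gammabound}
|\gamma_x|\leq|p||w|+|v||q|\, .
\end{equation}
Hence $|q_x|\leq p^2+\mu|vp|+U$, and so $|q|\leq\mu/10+\mu/50+K\mu^2\leq\mu/2$.

Integrating~\eqref{virial} now yields $\int(|\Pi|^2+D^2)\,\ext x\leq3\mu$. By~\eqref{msigma}, it follows that $|\log\sigma|\leq24\mu/s_1\leq\mu^2$. Next, $|Q_x|\leq8\mu|v|$, so~\eqref{energy} and the Cauchy--Schwarz inequality give the first part of~\eqref{growth}. In particular $|Q|\leq K\mu\sqrt s$. Since $H_s=\sigma Q/s^2$, we obtain $|H-H(s_1)|\leq K\mu^{3/2}$. For small $\mu$ this proves the second part of~\eqref{mono}. Finally, $|\cB|\leq1+K\mu^2s$, so~\eqref{msigma} gives the second part of~\eqref{growth}, whence $|m|\leq s/8$.

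All the bounds in~\eqref{boot2} have been strictly improved. Since $\Pi_x$ is bounded, every unknown stays bounded on bounded $s$-intervals, while $N$ and $\sigma$ stay away from zero. So the solution continues while~\eqref{box} holds.
\end{proof}

We now fix $\mu$, and with it $\eta_1$ and $\kappa_1$.

Suppose $\kappa>0$ and put $\rho:=1/s$. Then $\rho^2N=\kappa+\rho^2-2m\rho^3$, and
$$
\frac{\ext x}{\ext\rho}=-\frac1{\sigma\rho^2N}\, ,\qquad U=\sigma^2\rho^2N\, ,\qquad \frac{\ext s}{s^2}=-\ext\rho\, ,\qquad \frac1{Ns}=\frac{\rho^3}{\rho^2N}\, .
$$
So, written in the variable $\rho$, our first order system is smooth across $\rho=0$. If~\eqref{box} holds for all $s$, then $x$ is bounded. By~\eqref{growth} and~\eqref{msigma}, all the unknowns are then bounded too, while $\rho^2N\geq\kappa$. In that case the solution extends smoothly through $\rho=0$.

As $\rho$ decreases from $1/s_1$, let $\rho_*\geq0$ be the first value at which
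$$
|\Phi|=1\, ,\qquad\mbox{or}\qquad vp=K_1\mu^2\, ,\qquad\mbox{or}\qquad\rho=0\, .
$$
A subscript $*$ will denote evaluation at $\rho_*$.

\begin{lemma}\label{stop}
For each $\kappa\in(0,\kappa_1]$, the number $\rho_*$ and the value of the solution there depend continuously on $\bp\in\cP$. Moreover,
\begin{equation}\label{endphase}
\big|\vartheta_*+\omega\log\big(\mu^2C(\nu)\big)\big|<c_1+2\pi\, .
\end{equation}
\end{lemma}

\begin{proof}
The solution extends a little beyond $\rho_*$. For continuity it is therefore enough to show that each stopping condition that holds at $\rho_*$ is crossed transversally. This is clear for $\rho=0$. For $vp=K_1\mu^2$ it follows from~\eqref{mono}, because $(v,p)\neq0$.

Suppose that $|\Phi_*|=1$ and that $(|\Phi|^2)_x$ vanishes there. As $|\Phi|<1$ just before, we must have $(|\Phi|^2)_{xx}\leq0$ at that point. Equation~\eqref{virial} then forces $\Pi=D=0$, so $v=p=0$. This contradicts Lemma~\ref{linear}.

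Finally, $vp$ is strictly increasing in the exterior, so it vanishes there at most once. Thus $\vartheta$ meets $\frac\pi2{\mathbb Z}$ at most once, and changes by at most $\pi$. Together with~\eqref{exitdata} and the rescaling of $\tau$, this gives~\eqref{endphase}.
\end{proof}

\section{Screening}\label{screening}

We still have to show that $w$ can grow large enough to remove the magnetic field. For $\kappa>0$, let
$$
\cS_\kappa:=\{\bp\in\cP:\rho_*=0\}
$$
be the set of parameters whose solutions reach infinity. Let $\cS_0$ be the set of $\bp\in\cP$ whose solution with $\kappa=0$ obeys~\eqref{box} for all $s\geq s_1$. Our aim is to prove that, for small $\kappa$, one cannot pass from $\eta=0$ to $\eta=\eta_1$ inside $\cS_\kappa$. We begin with $\kappa=0$, where $w$ asymptotically obeys the Yang--Mills equation of flat space.

\begin{lemma}\label{flat}
Let $\kappa=0$, and put $t:=\log s$ and $y:=sq/\sigma$. Then $y$ is bounded uniformly for $\bp\in\cS_0$. There is a function $\varepsilon(t)$, tending to zero as $t\to\infty$, such that for all $\bp\in\cS_0$,
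\begin{equation}\label{planar}
|w_t-y|+\big|y_t-y-w(w^2-1)\big|\leq\varepsilon(t)\big(|w|+|y|\big)\, .
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\mu$, but all bounds are uniform over $\cS_0$. By Lemma~\ref{apriori}, $N\to1$ and $x$ is comparable to $s-s_1$.

By~\eqref{mono} and~\eqref{energy}, the function $vp$ is increasing and integrable on $0\leq x<\infty$. So it is negative and tends to zero. Equation~\eqref{mono} also gives $(vp)_x\geq\frac13\mu|vp|$. Hence $vp$ decays exponentially, and therefore so does $\int_x^\infty(p^2+v^2)\,\ext x$. After substituting~\eqref{gamma}, the linear system~\eqref{vp} has bounded coefficients. It follows that $v$ and $p$ decay exponentially.

By~\eqref{wq} and~\eqref{gammabound}, $s^2q_x$ is now bounded, so $q$ has a limit. That limit is zero, because $w$ is bounded and $w_x-q\to0$. Thus $sq$ is bounded. By~\eqref{msigma} we also have $(\log\sigma)_t=2\cK/(\sigma N)^2\to0$. Finally, \eqref{wq} reads
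$$
w_t=\frac yN+\frac{s\gamma_xv}{\sigma N}\, ,\qquad
y_t=y-(\log\sigma)_t\,y+w(w^2+v^2-1)+\frac{s^2\gamma_xp}{\sigma^2N}\, ,
$$
and~\eqref{planar} follows from~\eqref{gammabound}.
\end{proof}

\begin{lemma}\label{zeros}
No connected subset of $\cS_0$ meets both $\{\eta=0\}$ and $\{\eta>0\}$.
\end{lemma}

\begin{proof}
Let $L:=w^2-wy+y^2$. For the linear system $w_t=y$, $y_t=y-w$, one has $L_t=L$, and the phase of $(w,y)$ increases at the rate $L/(w^2+y^2)\geq\frac12$. By Lemma~\ref{flat} there are therefore $t_0$ and $L_0>0$, independent of $\bp\in\cS_0$, with the following property. Whenever $t\geq t_0$ and $0<L\leq L_0$, the function $L$ increases and the phase increases at rate at least $\frac14$. In particular,
\begin{equation}\label{repel}
L(t)\geq\min\{L_0,L(t_0)\}\qquad\mbox{for }t\geq t_0\, .
\end{equation}

For $\bp\in\cS_0$ with $\eta>0$, let $n(\bp)$ be the number of zeros of $w$ in $r>0$. We claim that $n$ is finite and locally constant. The zeros are simple and $w(0)\neq0$. So it suffices to rule out a sequence $\bp_j\to\bp$ in $\cS_0$ whose solutions $w_j$ have zeros at times $t_j\to\infty$.

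Suppose there were such a sequence. By Lemma~\ref{flat}, a subsequence of the translates $(w_j,y_j)(t_j+\,\cdot\,)$ converges locally uniformly to a bounded solution, defined on all of ${\mathbb R}$, of
$$
w_t=y\, ,\qquad y_t=y+w(w^2-1)\, ,\qquad w|_{t=0}=0\, .
$$
By Lemma~\ref{linear}, $L(t_0)>0$ at $\bp$. So~\eqref{repel} shows that the limit stays a positive distance from the origin. Along it,
$$
\big(y^2-\tfrac12(1-w^2)^2\big)_t=2y^2\, .
$$
Its limit sets as $t\to\pm\infty$ thus consist of equilibria, which can only be $(\pm1,0)$. The monotone quantity vanishes at both of these, so $y\equiv0$ and $w\equiv\pm1$. This contradicts $w|_{t=0}=0$ and proves the claim.

Now let $\bp_j\to\bp$ in $\cS_0$, with $\eta_j>0$ and $\eta=0$. Then $(w_j,y_j)\to0$ on bounded intervals. So the phase increases at rate at least $\frac14$ on intervals whose lengths tend to infinity, and $n(\bp_j)\to\infty$. Each level set of $n$ is consequently open and closed in $\cS_0$. These level sets cover $\cS_0\cap\{\eta>0\}$ and miss $\{\eta=0\}$, which proves the lemma.
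\end{proof}

\begin{corollary}\label{barrier}
There is $\kappa_0\in(0,\kappa_1]$ such that, for $0<\kappa<\kappa_0$, no compact connected subset of $\cS_\kappa$ meets both $\{\eta=0\}$ and $\{\eta=\eta_1\}$.
\end{corollary}

\begin{proof}
Otherwise there are such sets $\cC_j\subset\cS_{\kappa_j}$ with $\kappa_j\to0$. A subsequence converges in the Hausdorff metric to a compact connected set meeting both faces. The bounds of Lemma~\ref{apriori} are uniform in $\kappa$ on bounded $s$-intervals, and~\eqref{box} is a closed condition. Hence the limit set lies in $\cS_0$, contrary to Lemma~\ref{zeros}.
\end{proof}

We also need the finite dimensional Leray--Schauder continuation principle~\cite{LS,Browder}, in the following form. Let $B\subset{\mathbb R}^2$ be a closed rectangle and $G:B\times[0,\eta_1]\to{\mathbb R}^2$ a continuous map with no zeros on $\partial B\times[0,\eta_1]$. If $G(\,\cdot\,,0)$ has non-zero degree about the origin, then $G^{-1}(0)$ contains a compact connected set meeting both $B\times\{0\}$ and $B\times\{\eta_1\}$.

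\begin{proof}[Proof of Theorem~\ref{main}]
Take $\kappa_0$ from Corollary~\ref{barrier} and put $c_0:=4\pi/\mu$. Let $0<\kappa<\kappa_0$ and $\beta\geq c_0\sqrt\kappa$. Then there is a positive integer $\ell$ with
$$
\hat\mu:=\frac{4\pi\ell\sqrt\kappa}\beta\in[\mu,2\mu]\, .
$$
By~\eqref{gap} and~\eqref{endphase}, there is a number $\hat\vartheta\in\frac\pi2+\pi{\mathbb Z}$ such that $\vartheta_*>\hat\vartheta$ on the face $\nu=\nu_1$ of $\cP$, while $\vartheta_*<\hat\vartheta$ on the face $\nu=6$. Consider the map
$$
G:\cP\to{\mathbb R}^2\, ,\qquad G(\bp):=\big(\vartheta_*-\hat\vartheta,\;h_*/\sigma_*-\hat\mu\big)\, ,
$$
which is continuous by Lemma~\ref{stop}. By~\eqref{mono}, its second component is negative on the face $\alpha=\frac12$ and positive on the face $\alpha=3$. So $G$ has no zeros on these four faces, and has degree $\pm1$ for each fixed $\eta$. The continuation principle gives a compact connected set $\cC\subset G^{-1}(0)$ meeting both $\{\eta=0\}$ and $\{\eta=\eta_1\}$.

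On $\cC$ we have $v_*=0$, so the solution was not stopped by the condition on $vp$. Hence $\cC$ is the union of the two closed sets
$$
\cC\cap\{\rho_*=0\}\qquad\mbox{and}\qquad\cC\cap\{|\Phi_*|=1\}\, .
$$
The first is non-empty, because at a point of $\cC$ with $\eta=0$ we have $w\equiv0$ and thus $\Phi_*=0$. The second is non-empty by Corollary~\ref{barrier}. Since $\cC$ is connected, the two sets have a common point. The corresponding solution reaches $\rho=0$, and there
\begin{equation}\label{goal}
D=0\, ,\qquad |\Phi|=1\, ,\qquad h/\sigma=\hat\mu\, .
\end{equation}

Extend this solution evenly to $r<0$, and give $\tau$ the period $4\pi\ell/h_*$. Compactify each end of ${\mathbb R}\times S^1\times S^2$ using the defining function $\rho=1/b$. By~\eqref{schw},
$$
\rho^2g=\frac{\ext\rho^2}{\rho^2N}+\sigma^2\rho^2N\,\ext\tau^2+g_{S^2}\, .
$$
This is a smooth metric up to $\rho=0$, where $\rho^2N=\kappa$. It induces the boundary metric $\kappa\sigma_*^2\ext\tau^2+g_{S^2}$, whose circle has length
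$$
\sqrt\kappa\,\sigma_*\,\frac{4\pi\ell}{h_*}=\frac{4\pi\ell\sqrt\kappa}{\hat\mu}=\beta\, .
$$
Thus $g_+:=\kappa g$ is conformally compact, and (i) and (ii) hold.

The functions $H$ and $\Phi$ are smooth up to $\rho=0$, so $A$ is smooth on $M$. By~\eqref{F} and~\eqref{goal}, its pullback to either boundary component is flat. The fundamental group of that component is generated by the $\tau$-circle, whose holonomy is
$$
\exp\Big(-\frac{4\pi\ell}{h_*}\,\sL_0(H_*)\Big)\, .
$$
This is a rotation of ${\mathbb R}^3$ through the angle $4\pi\ell$, and so is the identity. This proves (iii).
\end{proof}

\section{Further Examples}\label{further}

Two more families of source-free solutions follow directly from the construction. The first changes the gauge group, and the second changes the topology.

\subsection{Other Gauge Groups}

\begin{corollary}
Let ${\sf G}$ be a compact Lie group with an invariant inner product, whose Lie algebra contains $\mathfrak{so}(5)$. Then Theorem~\ref{main} holds with ${\sf G}$ in place of $SO(5)$, for suitable $\kappa_0$ and $c_0$.
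\end{corollary}

\begin{proof}
Lift $A$ to the trivial ${\rm Spin}(5)$-bundle pulled back from $S^2$. A rotation through $4\pi\ell$ is trivial in ${\rm Spin}(5)$, so the lifted boundary connections still have trivial holonomy. Now apply the homomorphism ${\rm Spin}(5)\to{\sf G}$. This preserves the Yang--Mills equation. As $\mathfrak{so}(5)$ is simple, it multiplies $T$ by a positive constant, which can be absorbed into $\kappa$.
\end{proof}

This covers $SU(n)$ for $n\geq4$, $SO(n)$ for $n\geq5$, $Sp(n)$ for $n\geq2$, and the groups $F_4$, $E_6$, $E_7$ and $E_8$.

\subsection{Connected Boundary}

The second conclusion of the Witten--Yau theorem also fails without sources.

\begin{corollary}
For $\kappa$ and $\beta$ as in Theorem~\ref{main}, there is an orientable, conformally compact, source-free $SO(5)$ solution of~\eqref{EYM} on a manifold $M'$ whose conformal infinity is one copy of $S^1_\beta\times S^2$, and for which the image of $\pi_1(\partial M')$ in $\pi_1(M')$ has index two.
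\end{corollary}

\begin{proof}
Compose $r\mapsto-r$, translation of $\tau$ by half its period, and the antipodal map of $S^2$. This is a free, orientation preserving, isometric involution of $M$ that exchanges the two boundary components. Its natural lift to $TS^2\oplus{\mathbb R}^3$ preserves $A$ and reverses the orientation of the fibers. Minus that lift is therefore an involution preserving both $A$ and the fiber orientation. Let $M'$ be the quotient of $M$, with the quotient bundle and connection. The inclusion of $\partial M'$ lifts to a homotopy equivalence with the double cover $M$, which gives the index.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} R. Bartnik and J. McKinnon, {\it Particlelike solutions of the Einstein--Yang--Mills equations}, Phys. Rev. Lett. {\bf 61} (1988), 141--144.

\bibitem{BGGP} P. Betzios, P. Ghiringhelli, I. D. Gialamas and O. Papadoulaki, {\it A menagerie of wormholes and cosmologies in the gravitational path integral}, arXiv:2602.23432.

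\bibitem{BKP} P. Betzios, E. Kiritsis and O. Papadoulaki, {\it Euclidean wormholes and holography}, arXiv:1903.05658.

\bibitem{Bizon} P. Bizo\'n, {\it Colored black holes}, Phys. Rev. Lett. {\bf 64} (1990), 2844--2847.

\bibitem{BFM} P. Breitenlohner, P. Forg\'acs and D. Maison, {\it Static spherically symmetric solutions of the Einstein--Yang--Mills equations}, Comm. Math. Phys. {\bf 163} (1994), 141--172.

\bibitem{Browder} F. E. Browder, {\it On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. {\bf 4} (1960), 183--191.

\bibitem{CG} M. Cai and G. J. Galloway, {\it Boundaries of zero scalar curvature in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. {\bf 3} (1999), 1769--1783.

\bibitem{CJ1} J. Cotler and K. Jensen, {\it Wormholes and black hole microstates in AdS/CFT}, arXiv:2104.00601.

\bibitem{CJ2} J. Cotler and K. Jensen, {\it A precision test of averaging in AdS/CFT}, arXiv:2205.12968.

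\bibitem{GG} A. M. Garc\'ia-Garc\'ia and V. Godet, {\it Euclidean wormhole in the Sachdev--Ye--Kitaev model}, Phys. Rev. D {\bf 103} (2021), 046014.

\bibitem{GS} S. B. Giddings and A. Strominger, {\it Axion-induced topology change in quantum gravity and string theory}, Nuclear Phys. B {\bf 306} (1988), 890--907.

\bibitem{HO} A. Hosoya and W. Ogura, {\it Wormhole instanton solution in the Einstein--Yang--Mills system}, Phys. Lett. B {\bf 225} (1989), 117--120.

\bibitem{LNW} K. Lee, V. P. Nair and E. J. Weinberg, {\it A classical instability of Reissner--Nordstr\"om solutions and the fate of magnetically charged black holes}, Phys. Rev. Lett. {\bf 68} (1992), 1100--1103.

\bibitem{LS} J. Leray and J. Schauder, {\it Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. {\bf 51} (1934), 45--78.

\bibitem{MMM} J. Maldacena, A. Maloney and B. McPeak, {\it Wormholes and the imaginary distance bound}, arXiv:2605.05336.

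\bibitem{MM} J. Maldacena and L. Maoz, {\it Wormholes in AdS}, J. High Energy Phys. {\bf 02} (2004), 053; arXiv:hep-th/0401024.

\bibitem{MMP} J. Maldacena, A. Milekhin and F. Popov, {\it Traversable wormholes in four dimensions}, arXiv:1807.04726.

\bibitem{MS} D. Marolf and J. E. Santos, {\it AdS Euclidean wormholes}, Classical Quantum Gravity {\bf 38} (2021), 224002; arXiv:2101.08875.

\bibitem{SSS} P. Saad, S. H. Shenker and D. Stanford, {\it A semiclassical ramp in SYK and in gravity}, arXiv:1806.06840.

\bibitem{SW} J. A. Smoller and A. G. Wasserman, {\it Existence of infinitely-many smooth, static, global solutions of the Einstein/Yang--Mills equations}, Comm. Math. Phys. {\bf 151} (1993), 303--325.

\bibitem{Witten} E. Witten, {\it Anti de Sitter space and holography}, Adv. Theor. Math. Phys. {\bf 2} (1998), 253--291.

\bibitem{WY} E. Witten and S.-T. Yau, {\it Connectedness of the boundary in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. {\bf 3} (1999), 1635--1655; arXiv:hep-th/9910245.

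\end{thebibliography}

\end{document}
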